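\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Neural-prior stochastic block model with deep priors\\ and generic features}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the neural-prior stochastic block model, a neural network maps node features to communities, and the communities generate a sparse graph. Duranthon and Zdeborov\'a predicted the detectability threshold for a single layer and isotropic features, and left deep networks and correlated features open. We prove the exact threshold for Gaussian networks of any depth with all weights unknown, with widths diverging at arbitrary rates, and with Gaussian features of any bounded covariance. Above it a polynomial algorithm achieves weak recovery; at and below it no estimator does. The algorithm has a guarantee for arbitrary deterministic communities and side information. This also lets us treat deterministic features with an unknown Gaussian last layer. There we obtain the threshold $\lambda^2\tr C^2=N$, where $C$ is the prior covariance of the $N$ memberships, with a matching lower bound against polynomial tests of up to linear degree. All results hold at constant average degree.
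\end{abstract}

\section{Introduction}

Community detection in the sparse stochastic block model (SBM) has a sharp threshold. With two balanced groups, one can do better than a random guess exactly when the signal-to-noise ratio satisfies $\lambda^2>1$ \cite{DKMZ,MNS15,Mas,MNS18}. When the nodes carry features, one expects a weaker graph signal to be enough.

Duranthon and Zdeborov\'a \cite{DZ} modeled this situation by letting a neural network compute each membership from the features of the node. They defined the model for any depth and analyzed the case of one layer and i.i.d.\ Gaussian features, called the GLM--SBM. For $N$ nodes and $M=N/\alpha$ features, a linear stability analysis of their message-passing algorithm led them to the threshold
\begin{equation}\label{eq:old}
\lambda_c^2\,(1+4\alpha/\pi^2)=1 .
\end{equation}
They named generic feature covariances and multi-layer networks with unknown weights as open directions, the second being the harder one.

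We settle the detectability transition in both directions at once. For a wide network with activations $\varphi_1,\dots,\varphi_{L-1}$ and features of covariance $\Sigma/M$, we prove that the threshold is
\begin{equation}\label{eq:new}
\lambda_c^2\Big(1+\frac{4\alpha}{\pi^2}\,\kappa^2\sigma_2\Big)=1,\qquad
\kappa=\prod_{l=1}^{L-1}\big(\E[\xi\varphi_l(\xi)]\big)^2,\qquad
\sigma_2=\lim\frac{\tr\Sigma^2}{M},
\end{equation}
with $\xi\sim\mathcal N(0,1)$. This threshold is both information-theoretic and algorithmic (Theorem~\ref{thm:deep}). Eq.~\eqref{eq:old} is the case $L=1$, $\Sigma=I$.

The algorithmic half comes from a statement that involves no prior. For any memberships $s$ and any known matrix $C$ of bounded norm, recovery is efficient as soon as $\lambda^2(s^TCs)^2$ exceeds $N\tr C^2$, up to a term measuring imbalance (Theorem~\ref{thm:algo}). We use it to remove the randomness of the features as well, and we prove a matching low-degree lower bound in that setting (Theorem~\ref{thm:kernel}). The longer proofs are in the appendices.

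\section{The model}

\subsection{Definition}

We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_\HS$ for the Frobenius norm. We set $\sign(0)=1$.

\paragraph{SBM:} Fix $c>0$ and $|\lambda|\le\sqrt c$. Given $s\in\{\pm1\}^N$, the edges are independent, with
\begin{equation}
\PP(A_{\mu\nu}=1\mid s)=p_{\mu\nu}=\frac{c+\sqrt c\,\lambda s_\mu s_\nu}{N},\qquad \mu<\nu .
\end{equation}
We call $Q$ the law of the graph at $\lambda=0$. One observes $A$ and the matrix $F\in\mathbb R^{N\times M}$ whose rows $F_\mu$ are the features. We consider two priors on $s$.

\paragraph{Deep prior:} The features are i.i.d.\ $\mathcal N(0,\Sigma/M)$. As $N\to\infty$ we assume $N/M\to\alpha\in(0,\infty)$, $\tr\Sigma=M$, $\|\Sigma\|\le\Lambda$ and $\tr\Sigma^2/M\to\sigma_2$. The memberships are $s_\mu=\sign\Phi(F_\mu)$, where $\Phi(y)=h^{(L)}$ and
\begin{equation}
h^{(1)}=W^{(1)}y,\qquad h^{(l+1)}=M_l^{-1/2}\,W^{(l+1)}\varphi_l(h^{(l)}),\qquad h^{(l)}\in\mathbb R^{M_l},\quad M_L=1 .
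\end{equation}
All weights are i.i.d.\ $\mathcal N(0,1)$, independent of $F$, and unobserved. The depth $L$ is fixed, and $M_1,\dots,M_{L-1}$ tend to infinity at arbitrary rates. Each $\varphi_l$ has finitely many discontinuities, grows at most linearly, and satisfies $\E\varphi_l(\xi)=0$ and $\E\varphi_l(\xi)^2=1$. The centering makes the two groups asymptotically equal in size.

\paragraph{Kernel prior:} The features are deterministic and $s_\mu=\sign(w\cdot\Psi(F_\mu))$. Here $\Psi$ is any known map, for instance the hidden layers of a trained network, and $w$ is an unknown standard Gaussian vector. Equivalently $s=\sign(z)$ with $z\sim\mathcal N(0,K)$, where $K$ is the Gram matrix of the normalized vectors $\Psi(F_\mu)$. The covariance of $s$ is $C_{\mu\nu}=\frac2\pi\arcsin K_{\mu\nu}$. We allow any sequence of correlation matrices $K$ such that $\|K\|\le\Lambda$ and $\tr C^2/N$ converges.

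\subsection{Related work}

The closest work is \cite{DZ}, where \eqref{eq:old} is derived heuristically. The GLM--SBM was later used to study graph convolutional networks \cite{DZgcn}. For the contextual SBM, sharp thresholds are studied in \cite{DSMM,LS}, and for several graphs in \cite{GHL}. In those models the memberships are i.i.d.\ and generate the features.

Aubin et al.\ \cite{Aubin} treated the dense spiked matrix model with a generative prior. They proved a formula for its mutual information and found the dense analogue of \eqref{eq:old}. Their multi-layer priors have known random weights. Their spectral method multiplies the data matrix by the covariance of the prior, and we borrow this idea. We combine it with long walks \cite{Mas,MNS18} and with color coding \cite{AYZ}, which Hopkins and Steurer \cite{HS} applied to the SBM. We color edges instead of vertices; the resulting independence is what allows an arbitrary matrix $C$. The quantity in our criterion is a rescaling of the kernel-target alignment of \cite{CSEK}.

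The coefficient $\kappa$ is familiar from supervised learning. Cui et al.\ \cite{CKZ} conjectured that a wide random network is as hard to learn as a noisy linear model. Camilli et al.\ \cite{CTBB} proved this for isotropic inputs, smooth odd activations and widths much larger than $N^{2/3}$, with each output observed through its own channel. This equivalence suggests \eqref{eq:new}, but it does not cover observation through a graph and we do not use it. We bound the large deviations of the overlap of two networks directly, and apply a conditional second moment argument as in \cite{BMNN,PWBM}.

The step from a local Chernoff bound to a low-degree bound follows \cite{KWB,BBKMW}, who treat independent coordinates. Our contribution there is the Chernoff bound, with the sharp constant, for dependent memberships.

\section{Bayes-optimal estimation of communities}

An estimator $\hat s(A,F)\in\{\pm1\}^N$ has overlap $q_S=|\hat s\cdot s|/N$. It achieves \emph{weak recovery} if $\liminf\E q_S>0$. A test achieves \emph{detection} if it tells the model from $Q$ with vanishing error probabilities.

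Let $\omega$ denote the unknown weights, so that $s=s(\omega,F)$. Let $\omega^*$ be drawn from the posterior given $(A,F)$, and let $\omega'$ be drawn independently from the prior. Write $s^*$ and $s'$ for the memberships they give to the same features, and set $R^*=s\cdot s^*/N$ and $R=s\cdot s'/N$. For every estimator, Cauchy--Schwarz gives
\begin{equation}\label{eq:nish}
\E q_S^2=\frac{1}{N^2}\E\big[\hat s^T\,\E[ss^T|A,F]\,\hat s\big]\le\frac1N\Big(\E\big\|\E[ss^T|A,F]\big\|_\HS^2\Big)^{1/2}=\big(\E R^{*2}\big)^{1/2}.
\end{equation}
The following standard change of measure bounds $R^*$ in terms of $R$.

\begin{lemma}\label{lem:post}
For any event $\mathcal E$,
\[
\PP\big((\omega,\omega^*,F)\in\mathcal E\big)\le2\,\Big(\E\Big[1_{(\omega,\omega',F)\in\mathcal E}\,\exp\frac{\lambda^2N^2R^2}{2(N-c)}\Big]\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal L_s=\PP(A|s)/Q(A)$ and $\mathcal L=\E_\omega\mathcal L_s$. The left side equals $\E_F\E_Q[\mathcal L^{-1}\E_{\omega,\omega'}1_{\mathcal E}\mathcal L_s\mathcal L_{s'}]$. The integrand is at most $\mathcal L$. Splitting on $\{\mathcal L\le\delta\}$ gives the bound $\delta+\delta^{-1}\E[1_{\mathcal E}\E_Q\mathcal L_s\mathcal L_{s'}]$. Moreover
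\[
\E_Q\mathcal L_s\mathcal L_{s'}=\prod_{\mu<\nu}\Big(1+\frac{\lambda^2}{N-c}s_\mu s'_\mu s_\nu s'_\nu\Big)\le\exp\frac{\lambda^2N^2R^2}{2(N-c)} .
\]
We conclude by optimizing over $\delta$.
\end{proof}

\section{The colored-walk algorithm}

\subsection{Algorithm}

The side information enters through a symmetric matrix $C\ne0$. The algorithm sums over walks that alternate between a step in the graph and a step in $C$, and that never use the same edge color twice. We write $(J)_\ell=J(J-1)\cdots(J-\ell+1)$.

\medskip\hrule\smallskip
\noindent Colored walks
\smallskip\hrule\smallskip
\noindent\textbf{Input:} graph $A$, matrix $C$, degree $c$, margin $\epsilon$, cutoff $h$.
\begin{enumerate}\itemsep0pt
\item Rescale $C$ so that $\tr C^2=N$. Set $\gamma=\frac{1+\epsilon/2}{1+\epsilon}$, $\ell=\big\lceil\frac{2\log N}{\log(1/\gamma)}\big\rceil$ and $J=\lceil(1+2/\epsilon)\ell\rceil$.
\item Give each edge an independent uniform color in $\{1,\dots,J\}$. With $A^{(a)}$ the adjacency matrix of color $a$, set $B_a=\big(JA^{(a)}-\frac cN\mathbf 1\mathbf 1^T\big)/\sqrt c$.
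\item Compute
\[
T=\frac1{(J)_\ell}\sum_{a_1,\dots,a_\ell\text{ distinct}}B_{a_1}CB_{a_2}C\cdots CB_{a_\ell}=\frac1{(J)_\ell}\sum_{|S|=\ell}T_S
\]
by the recursion $T_{\{a\}}=B_a$, $T_S=\sum_{a\in S}T_{S\setminus\{a\}}CB_a$ over sets of colors.
\item Draw $g\sim\mathcal N(0,I_N)$ and set $y=\sqrt N\,Tg/\|Tg\|$ (or $y=0$ if $Tg=0$). Draw independent signs $\hat s_\mu$ with means $y_\mu1_{|y_\mu|\le h}/h$.
\end{enumerate}
\textbf{Output:} the estimator $\hat s$, and the test that rejects $Q$ if $|\tr CT|\ge\frac12(1+\epsilon)^{\ell/2}$.
\smallskip\hrule\medskip

The cost is $O(2^JJN^3)$ operations. This is polynomial in $N$ for fixed $\epsilon$, with an exponent that grows as $\epsilon\to0$.

\subsection{Guarantee for arbitrary communities}

Define
\begin{equation}
\beta=\frac{s^TCs}{N},\qquad \tau=\frac{\tr C^2}{N}+\frac1N\Big|\sum_{\mu,\nu}s_\mu C_{\mu\nu}^2\Big| .
\end{equation}
Informally, each step of the walk multiplies the signal by $\lambda\beta$ and the variance of the noise by at most $\tau$. The second term of $\tau$ vanishes asymptotically in all our applications.

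\begin{theorem}\label{thm:algo}
For all $c,\epsilon,\Lambda>0$ there are $h,\eta,N_0>0$ with the following property. Let $s\in\{\pm1\}^N$ and the symmetric matrix $C\neq0$ be deterministic, with $\|C\|^2\le\Lambda^2\tr C^2/N$ and
\begin{equation}\label{eq:align}
\lambda^2\beta^2\ge(1+\epsilon)\,\tau .
\end{equation}
Then the algorithm satisfies $\E q_S\ge\eta$ for $N\ge N_0$. Both error probabilities of its test tend to zero, uniformly in $s$ and $C$.
\end{theorem}

The proof is in appendix~\ref{app:algo}. For $C=I$ and balanced groups, \eqref{eq:align} is the classical condition $\lambda^2>1$. For Gaussian features it gives a bound for every label function, including narrow or trained networks.

\begin{corollary}\label{cor}
Let the features be as in the deep prior, and let $s_\mu=G(F_\mu)$ for any unknown deterministic sequence of functions $G:\mathbb R^M\to\{\pm1\}$. Assume $\E G(F_1)\to0$ and $M\|\E[G(F_1)F_1]\|^2\to\zeta$. If $\lambda^2(1+\alpha\zeta^2/\sigma_2)>1$, then the algorithm achieves weak recovery and detection with $C=(1-t)I+tFF^T$ and $t=\zeta/\sigma_2$.
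\end{corollary}

\begin{proof}
Set $\chi=1+\alpha\zeta^2/\sigma_2$. With high probability $\|FF^T\|\le\Lambda(1+\sqrt\alpha)^2+1$. It is thus enough to show that $\beta$, $\tau$ and $\tr C^2/N$ tend to $\chi$ in probability.

The vectors $Y_\mu=s_\mu F_\mu$ are i.i.d., with mean $b$ and $\E Y_\mu Y_\mu^T=\Sigma/M$. The sum $\sum_{\mu\ne\nu}Y_\mu\cdot Y_\nu$ has mean $N(N-1)\|b\|^2$. Its variance is at most $4N^3b^T\Sigma b/M+2N^2\tr\Sigma^2/M^2=O(N)$. Hence $\|F^Ts\|^2/N\to1+\alpha\zeta$ and $\beta\to1+t\alpha\zeta=\chi$.

Given $F_\mu$, the products $F_\mu\cdot F_\nu$ with $\nu\ne\mu$ are i.i.d.\ centered Gaussians of variance $F_\mu^T\Sigma F_\mu/M$. Also $\|F_\mu\|^2\to1$ and $F_\mu^T\Sigma F_\mu\to\sigma_2$ in $L^2$. So $\sum_\nu C_{\mu\nu}^2\to1+t^2\alpha\sigma_2=\chi$ in $L^1$. Since $\sum_\mu s_\mu/N\to0$, the other two limits follow.
\end{proof}

\section{Phase transitions}

\subsection{Deep prior, sharp transition to partial recovery}

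\begin{theorem}\label{thm:deep}
Consider the deep prior and let $\chi=1+4\alpha\kappa^2\sigma_2/\pi^2$.
\begin{enumerate}\itemsep0pt
\item[(a)] If $\lambda^2\chi>1$, the algorithm with $C=(1-\frac{2\kappa}{\pi})I+\frac{2\kappa}{\pi}FF^T$ achieves weak recovery and detection in polynomial time.
\item[(b)] If $\lambda^2\chi\le1$, then $\E q_S\to0$ for every estimator.
\end{enumerate}
\end{theorem}

Part (a) is proved in appendix~\ref{app:net} and part (b) in appendix~\ref{app:lower}. The difficulty in (b) is that Lemma~\ref{lem:post} is sensitive to pairs of networks of exponentially small probability, which the usual infinite-width limit does not describe. We show that if each of two networks is typical, then their outputs on a random input are jointly Gaussian, whatever their relative position. We then show that at a probability cost $e^{-O(N)}$ only their linear parts can align.

The theorem shows that weak recovery has no hard phase, at any depth, aspect ratio or degree. For sign activations the threshold is $\lambda_c^{-2}=1+\alpha\sigma_2(2/\pi)^{2L}$. For the centered and normalized ReLU, each hidden layer multiplies $\kappa$ by $\pi/(2\pi-2)$. In both cases the benefit of the features decays exponentially with depth. If one activation is even, then $\kappa=0$ and the threshold is that of the plain SBM for every $\alpha$, although the features determine the memberships. Since $\sigma_2\ge1$, anisotropy never raises the threshold.

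\subsection{Kernel prior, arbitrary features}

\begin{theorem}\label{thm:kernel}
Consider the kernel prior, with $C=\E ss^T$ and $\chi=\lim\tr C^2/N$.
\begin{enumerate}\itemsep0pt
\item[(a)] If $\lambda^2\chi>1$, the algorithm with this $C$ achieves weak recovery and detection in polynomial time.
\item[(b)] If $\lambda^2\chi<1$, there are $\delta,B>0$ such that, for large $N$, every polynomial $G$ of degree at most $\delta N$ in the entries of $A$ satisfies $|\E G-\E_QG|\le B\,(\Var_QG)^{1/2}$. The coefficients of $G$ may depend arbitrarily on $K$.
\item[(c)] If $\lambda^2\chi<1$, there is $r_1>0$ such that $\PP(r_0\le|R^*|\le r_1)\to0$ for every $r_0>0$.
\end{enumerate}
\end{theorem}

The proof is in appendix~\ref{app:kernel}. In physical terms, $\chi$ is the spin-glass susceptibility of the prior. Part (b) is the usual low-degree evidence that detection is hard \cite{KWB}; it is not a bound on all algorithms. Part (c) is unconditional: below the threshold, the posterior overlap is either negligible or larger than $r_1$.

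\section{Conclusions}

We located the detectability transition of the neural-prior SBM for wide deep networks with unknown weights and generic feature covariance, and we reached it in polynomial time. For deterministic features we obtained an explicit algorithmic threshold and a matching low-degree bound.

We did not compute the optimal overlap above the threshold. Theorem~\ref{thm:deep}(b) needs diverging widths; for bounded widths we only have the sufficient condition of Corollary~\ref{cor}. We also do not know whether some kernel $K$ allows recovery below $\lambda^2\chi=1$ with unbounded computation.

\appendix

\section{Analysis of the algorithm}\label{app:algo}

We prove Theorem~\ref{thm:algo}. Its hypotheses are invariant under rescaling of $C$, so we take $\tr C^2=N$. Then $\|C\|\le\Lambda$, $\tau\ge1$ and $1/c\le\beta^2\le\Lambda^2$. Set $u=s/\sqrt N$.

\subsection{Poisson graph}

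Let $\tilde\PP$ be the law of the multigraph with $\mathrm{Poisson}(p_{\mu\nu})$ edges between $\mu<\nu$ and $\mathrm{Poisson}(p_{\mu\mu}/2)$ loops at $\mu$, all independent. A loop adds $2$ to the diagonal of the adjacency matrix. For a simple graph $G$ with at most $2cN$ edges, the bounds $1-p\le e^{-p}$ and $p_{\mu\nu}\le2c/N$ give
\[
\frac{\PP(G)}{\tilde\PP(G)}\le\exp\Big(\sum_{(\mu\nu)\in G}p_{\mu\nu}+\frac12\sum_\mu p_{\mu\mu}\Big)\le e^{4c^2+c}.
\]
The SBM has at most $2cN$ edges with high probability. So every event $\mathcal E$ concerning the colored graph satisfies
\begin{equation}\label{eq:transfer}
\PP(\mathcal E)\le e^{4c^2+c}\,\tilde\PP(\mathcal E)+o(1).
\end{equation}

We compute moments under $\tilde\PP$. By Poisson thinning, $B_a=\lambda uu^T+Z_a$, where the $Z_a$ are i.i.d.\ and centered, and
\begin{equation}\label{eq:cov}
\E\,(Z_a)_{\mu\nu}(Z_a)_{\mu'\nu'}=J\,v_{\mu\nu}\,(\delta_{\mu\mu'}\delta_{\nu\nu'}+\delta_{\mu\nu'}\delta_{\nu\mu'}),\qquad v_{\mu\nu}=\frac{1+\lambda s_\mu s_\nu/\sqrt c}{N}.
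\end{equation}
In particular $\E T=m\,uu^T$ with $m=\lambda^\ell\beta^{\ell-1}$, and $\E\tr CT=(\lambda\beta)^\ell$. We will show that, for a constant $B=B(c,\epsilon,\Lambda)$,
\begin{equation}\label{eq:moments}
\Var(u^TTu)=o(m^2),\qquad \E\|T\|_\HS^2\le Bm^2,\qquad \Var(\tr CT)=o\big((\lambda\beta)^{2\ell}\big).
\end{equation}

\subsection{Diagrams}

Each second moment involves two copies of $T$. We draw a copy as a row of $\ell$ \emph{slots}, one for each factor $B_a$. A slot has a left and a right \emph{port}, which hold its two indices. Consecutive slots are joined by a \emph{link} carrying $C$. The ends of the rows depend on the quantity:
\begin{itemize}\itemsep0pt
\item for $(u^TTu)^2$, the four free ports are contracted with $u$;
\item for $\|T\|_\HS^2$, the two leftmost ports are joined by an \emph{outer link} carrying $I$, and so are the two rightmost ports;
\item for $(\tr CT)^2$, each row is closed into a ring by one more $C$-link.
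\end{itemize}

Expand every $B_a$ as $\lambda uu^T+Z_a$. A color appears at most once in each row. So a term has nonzero mean only if the $Z$-slots of the two rows are matched in pairs of equal color. We call such a pair a \emph{rung}. By \eqref{eq:cov}, a rung is either straight (left port identified with left, right with right) or crossed. It merges four ports into two \emph{junctions}, each with one port from each row, and it carries the weight $v_{\mu\nu}$ on their indices. An unmatched slot carries $\lambda$ and puts the vector $u$ on both of its ports.

A \emph{diagram} is a choice of rungs with their orientations, and the second moment is a sum over diagrams. The colors agree on $k$ given rungs with probability $1/(J)_k$. A diagram with $k$ rungs therefore has the prefactor
\[
J^k/(J)_k\le(1-\ell/J)^{-k}\le(1+\epsilon/2)^k .
\]
The empty diagram gives the squared mean.

\paragraph{Ladders.} Two rungs are adjacent if a junction of one is joined to a junction of the other by two $C$-links. A \emph{ladder} is a maximal chain of adjacent rungs. It occupies consecutive slots in each row. Either all its rungs are straight and the rows run in the same direction, or all are crossed and the rows run in opposite directions. A chain can close on itself only when the rows are rings; we set this case aside for now. A ladder is determined by its first slot, the partner of that slot, its length and its orientation. So at most $(2\ell^3)^p$ diagrams have $p$ ladders.

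Let $H_{\mu\nu}=C_{\mu\nu}^2$. Summing over the inner junctions of a ladder with $r$ rungs leaves the matrix $(vH)^{r-1}v$, indexed by its two end junctions. The matrix $vH$ has nonnegative entries and row sums at most $\tau$. Hence the entries of $(vH)^{r-1}v$ lie in $[0,2\tau^{r-1}/N]$. They depend on $(\mu,\nu)$ only through $(s_\mu,s_\nu)$. We may thus replace the ladder by four terms, each with a coefficient at most $2\tau^{r-1}/N$ and with the diagonal projector onto one community at each end.

\paragraph{Value of a diagram.} Consider a diagram with $k$ rungs and $p\ge1$ ladders. After the replacement, the remaining links and the $2p$ remaining junctions form disjoint cycles and paths, and each path has $u$ at both ends. The sum over indices factorizes over these components.

A $C$-link between two unmatched slots gives exactly $\beta$. Any other path gives at most $\Lambda$ for each of its $C$-links. A cycle gives a trace, bounded by the same product times $N$. There are $2(k-p)$ links inside ladders, and a number $j\le4p$ of other $C$-links touch a junction. Let $n$ be the number of cycles. The absolute value of the diagram, divided by that of the empty diagram, is at most
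\begin{equation}\label{eq:value}
\frac{(1+\epsilon/2)^k\,(8/N)^p\,\tau^{k-p}\,\Lambda^jN^{n}}{\lambda^{2k}\,|\beta|^{2(k-p)+j}}\le\gamma^k\,\Lambda_1^p\,N^{n-p},\qquad\Lambda_1=8c\Lambda^4\ge1 .
\end{equation}

\paragraph{Number of cycles.} Call \emph{switch} a junction or an outer link. These are the places where a component passes from one row to the other, so a cycle has a positive even number of switches. By maximality of the ladders, no cycle consists of two junctions and two $C$-links. So every cycle has at least four switches, unless it consists of one junction and one outer link. This exception occurs when the two first slots, or the two last slots, form a straight rung. We then say that the ladder is \emph{anchored}, and we let $b\le2$ be the number of such cycles.

\subsection{The three moments}

For $(u^TTu)^2$ there are $2p$ switches and no outer link, so $n\le p/2$. By \eqref{eq:value}, the relative variance is at most $\sum_{p\ge1}(2\ell^3\Lambda_1N^{-1/2})^p=o(1)$.

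For $(\tr CT)^2$ the same bound applies to all diagrams except the $2\ell$ closed ladders. Each of these contributes at most $(1+\epsilon/2)^\ell\tr[(vH)^\ell]\le2(1+\epsilon/2)^\ell\tau^\ell$, because $vH$ has rank at most two and spectral radius at most $\tau$. Their relative contribution is at most $4\ell\gamma^\ell=o(1)$.

For $\|T\|_\HS^2$ there are $2p+2$ switches, and we distinguish two cases.
\begin{itemize}
\item If $k=\ell$, we use $4n-2b\le2p+2$, which gives $n-p\le(3-p)/2$. Since $\gamma^\ell\le N^{-2}$, these diagrams contribute $o(m^2)$.
\item If $0<k<\ell$, some matched slot is next to an unmatched one, so some junction lies on a path. By parity the cycles contain at most $2p$ switches. Hence $4n-2b\le2p$, that is $n-p\le(b-p)/2$. No ladder is anchored at both ends, so $p\ge b$. The diagrams with $p>b$ contribute $O(\ell^9N^{-1/2})m^2$. If $p=b$, all ladders are anchored, and there are at most $k+1$ such diagrams with $k$ rungs. They contribute at most $\Lambda_1^2\sum_k(k+1)\gamma^k\,m^2$.
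\end{itemize}
This proves \eqref{eq:moments} for large $N$, with $B=2+\Lambda_1^2/(1-\gamma)^2$.

\subsection{Test and rounding}

We have $|\lambda\beta|^\ell\ge(1+\epsilon)^{\ell/2}$. By \eqref{eq:moments}, Chebyshev's inequality and \eqref{eq:transfer}, the test rejects $Q$ with high probability under the model. At $\lambda=0$ only the diagrams with $k=\ell$ survive. For them $j=2p$, and $vH$ has row sums $1$. The same count gives
\[
\E(\tr CT)^2\le(1+\epsilon/2)^\ell\Big(4\ell+\sum_{p\ge1}(16\Lambda^2\ell^3N^{-1/2})^p\Big)=o\big((1+\epsilon)^\ell\big).
\]
By \eqref{eq:transfer} at $\lambda=0$, the test accepts with high probability under $Q$.

Next, \eqref{eq:moments}, Markov's inequality and \eqref{eq:transfer} show that, with $\PP$-probability at least $1/2$, we have $|u^TTu|\ge|m|/2$ and $\|T\|_\HS^2\le3e^{4c^2+c}Bm^2$. On this event $\|Tu\|\ge\rho\|T\|_\HS>0$ for a constant $\rho=\rho(c,\epsilon,\Lambda)$.

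Fix such a $T$, which is symmetric. We have $|u^TTg|\ge\|Tu\|/2$ with probability at least $0.6$, and $\|Tg\|\le2\|T\|_\HS$ with probability at least $3/4$. So $|s\cdot y|\ge\rho N/4$ with probability at least $1/3$. Take $h=8/\rho$. Removing the coordinates with $|y_\mu|>h$ changes $s\cdot y$ by at most $N/h=\rho N/8$. Therefore $|\E[\hat s\cdot s\mid y]|\ge\rho^2N/64$ on this event, and $\E q_S\ge\rho^2/384$. \qed

\section{Structure of a wide network}\label{app:net}

\subsection{Finitely many inputs}

Let $\mathcal K_l(\rho)=\E\varphi_l(\xi)\varphi_l(\xi')$ for standard Gaussians of correlation $\rho$. Let $\mathcal K=\mathcal K_{L-1}\circ\dots\circ\mathcal K_1$, which is the identity if $L=1$. The Hermite expansion of the activations gives
\[
\mathcal K(\rho)=\sum_{k\ge0}a_k\rho^k,\qquad a_k\ge0,\quad a_0=0,\quad a_1=\kappa,\quad\sum_ka_k=1 .
\]
The next lemma is the classical infinite-width limit \cite{Neal,Hanin}. We include the proof for the form we need.

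\begin{lemma}\label{lem:gp}
Let $y_1,\dots,y_n$ be random inputs, independent of the weights, whose norms have bounded moments of every order. Assume $y_i\cdot y_j\to\rho_{ij}$ in probability, with $\rho_{ij}$ deterministic and $\rho_{ii}=1$. Then $(\Phi(y_i))_{i\le n}$ converges, in law and in moments, to a centered Gaussian vector of covariance $(\mathcal K(\rho_{ij}))$.
\end{lemma}

\begin{proof}
Given the previous layers, the preactivations of the neurons of a layer are i.i.d.\ centered Gaussian vectors in $\mathbb R^n$. Their covariance $G$ is the normalized Gram matrix of the previous layer. The map $G\mapsto\E_{z\sim\mathcal N(0,G)}\varphi_l(z_i)\varphi_l(z_j)$ is continuous at matrices with unit diagonal. By Chebyshev's inequality and induction, the successive Gram matrices converge in probability to $(\rho_{ij})$, $(\mathcal K_1(\rho_{ij}))$, and so on. This gives convergence in law. Linear growth of the activations and Jensen's inequality bound all moments, layer by layer.
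\end{proof}

\subsection{Chaos expansion}

We may take $\Sigma$ diagonal with decreasing entries. Let $x\sim\mathcal N(0,I_M)$ and $f(x)=\Phi(\Sigma^{1/2}x/\sqrt M)$. For functions of $x$, the symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$ of the Gaussian measure at fixed weights.

Write $f=\sum_kf_k$, where $f_k$ is the Hermite component of degree $k$, and $f_1(x)=w\cdot x$. We identify $f_k$ isometrically with a symmetric $k$-tensor, and let $\hat f_k$ be its flattening into an $M\times M^{k-1}$ matrix. Set $c_4(f_k)=\E_xf_k^4-3\|f_k\|^4$. We use three facts from \cite{NP}.
\begin{enumerate}\itemsep0pt
\item[(W1)] $c_4(f_1)=0$, and $c_4(f_k)\ge\|\hat f_k\hat f_k^T\|_\HS^2\ge\|\hat f_k\|^4$ for $k\ge2$ (Lemma 5.2.4).
\item[(W2)] If $k\geq1$, $\|f_k\|^2\to a$ and $c_4(f_k)\to0$, then $f_k(x)$ converges in law to $\mathcal N(0,a)$ (Nualart--Peccati, Theorem 5.2.7).
\item[(W3)] Consider a vector whose entries are Hermite components of fixed degrees and whose covariance converges. If each entry has a Gaussian limit, then the vector has a Gaussian limit (Peccati--Tudor, Theorem 6.2.3).
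\end{enumerate}

\begin{lemma}\label{lem:chaos}
In probability over the weights, $\|f\|\to1$, $f_0\to0$, and for each $k\ge1$ we have $\|f_k\|^2\to a_k$ and $c_4(f_k)\to0$. For any deterministic coordinate projectors $P$, $\|Pw\|^2-\kappa\tr(P\Sigma)/M\to0$ in $L^2$.
\end{lemma}

\begin{proof}
Passing to a subsequence, assume $\tr(P\Sigma)/M\to p$. Let $g=\E_x[f\mid Px]$, so that $g_1(x)=Pw\cdot x$. The statements on $f$ correspond to $P=I$. For $\rho\in[0,1]$ let
\[
U_\rho g(x)=\sum_k\rho^kg_k(x)=\E_{x'}f\big(\rho Px+(I-\rho^2P)^{1/2}x'\big),
\]
with $x'$ an independent copy of $x$. Lemma~\ref{lem:gp} gives $\sum_k\rho^k\E\|g_k\|^2=\E\langle f,U_\rho g\rangle\to\mathcal K(p\rho)$. The coefficients are nonnegative, so $\E\|g_k\|^2\to a_kp^k$ for every $k$.

Now let both $x$ and the weights be random. Replacing $\E_{x'}$ by an average over $n$ independent copies changes $U_\rho g(x)$ by $O(n^{-1/2})$ in $L^2$, uniformly in $M$. Lemma~\ref{lem:gp} applies to finite linear combinations of such averages. Hence every fixed linear combination of the variables $U_\rho g(x)$ has a centered Gaussian limit, with convergence of the variance.

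The operator $U_{1/2}$ has spectrum $\{2^{-j}\}_{j\geq0}\cup\{0\}$, in which $2^{-k}$ is isolated. By the Weierstrass theorem, polynomials in $U_{1/2}$ approximate the projector on degree $k$ in operator norm, uniformly in $M$. Since $U_{1/2}^j=U_{2^{-j}}$, it follows that $g_k(x)$ converges in law to $\mathcal N(0,a_kp^k)$.

Hypercontractivity gives $\E g_k(x)^8\le7^{4k}\E\|f\|^8=O(1)$, so the fourth moment converges as well. For $k\geq1$ this means
\[
\E\,c_4(g_k)+3\Var\|g_k\|^2=\E g_k(x)^4-3\big(\E\|g_k\|^2\big)^2\to0 .
\]
Both terms on the left are nonnegative by (W1), so both vanish. Finally $\E\|f\|^2\to1$, so $\E\sum_{k>k_0}\|f_k\|^2\to\sum_{k>k_0}a_k$. Letting $k_0\to\infty$ gives $\|f\|\to1$.
\end{proof}

Call a deterministic sequence of functions \emph{regular} if it has the limits in the first sentence of Lemma~\ref{lem:chaos}, for some $(a_k)_{k\ge1}$ of sum one. By a diagonal argument, there are sets of weights of probability tending to one such that every sequence chosen from them is regular. The next lemma needs no independence between its two functions.

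\begin{lemma}\label{lem:pair}
If $f$ and $f'$ are regular and $\langle f,f'\rangle\to\rho$, then $(f(x),f'(x))$ converges in law to a standard Gaussian pair of correlation $\rho$. In particular $\langle\sign f,\sign f'\rangle\to\frac2\pi\arcsin\rho$.
\end{lemma}

\begin{proof}
Pass to a subsequence on which every $\langle f_k,f'_k\rangle$ converges. By (W2) and (W3), the vector $(f_k(x),f_k'(x))_{1\le k\le k_0}$ has a Gaussian limit. The remainders have arbitrarily small limiting norm for large $k_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deep}(a)}

Let $f$ be regular and $\bar w=\E_x[x\sign f(x)]$. Apply Lemma~\ref{lem:pair}, along subsequences, with $f'(x)=e\cdot x$ for unit vectors $e$. It gives $\E_x\sign f\to0$ and $e\cdot\bar w-\sqrt{2/\pi}\,e\cdot w\to0$. The sequence $e$ is arbitrary, so $\|\bar w-\sqrt{2/\pi}\,w\|\to0$.

Let $P_t$ project on the coordinates with $\Sigma_{ii}>t$. Lemma~\ref{lem:chaos} and dominated convergence give $w^T\Sigma w=\int_0^\Lambda\|P_tw\|^2\,\mathrm dt\to\kappa\sigma_2$ in probability. Hence, for $G=\sign\Phi$,
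\[
M\big\|\E_{F_1}[G(F_1)F_1]\big\|^2=\bar w^T\Sigma\bar w\to\zeta=\frac2\pi\kappa\sigma_2
\]
in probability over the weights. We conclude by applying Corollary~\ref{cor} conditionally on the weights. \qed

\section{Impossibility at and below the threshold}\label{app:lower}

We prove Theorem~\ref{thm:deep}(b). By \eqref{eq:nish}, it suffices to show $\PP(|R^*|\ge r_0)\to0$ for each $r_0>0$. The function $\Delta(t)=t^2/2-\log\cosh t$ is positive and increasing for $t>0$. Fix $0<\eta<\Delta(r_0/\chi)/4$. We show that $\limsup\PP(|R^*|\ge r_0)\le2\eta$, and for this we may pass to subsequences freely.

\subsection{Block covariance}

Cut the coordinates into $n$ consecutive blocks of sizes $d_b=M/n+O(1)$, with projectors $P_b$. Assume $\tr(P_b\Sigma)/M\to p_b$. Then $\sum_bp_b=1$, and $n\sum_bp_b^2\le\sigma_2$ by Cauchy--Schwarz.

Let $\tilde\Sigma$ be obtained by averaging the diagonal of $\Sigma$ within each block. Set $\tilde f(x)=\Phi(\tilde\Sigma^{1/2}x/\sqrt M)$, with linear part $\tilde w\cdot x$. Since the entries of $\Sigma$ are ordered, for large $M$
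\[
\frac1M\tr(\Sigma^{1/2}\tilde\Sigma^{1/2})\ge1-\frac1{2M}\sum_i|\Sigma_{ii}-\tilde\Sigma_{ii}|\ge1-\frac\Lambda n .
\]
By Lemma~\ref{lem:gp}, $\limsup\PP(\sign f(x)\ne\sign\tilde f(x))\le\frac1\pi\arccos\mathcal K(1-\Lambda/n)$ for $n\ge\Lambda$. We fix $n$ so that this is less than $\eta^2$. Let $\mathcal D$ be the set of weights with $\PP_x(\sign f\ne\sign\tilde f)\le\eta$. By Markov's inequality, $\PP(\mathcal D)\ge1-\eta$ for large $M$.

For two sets of weights $\omega,\omega'$, define
\[
m=\langle\sign f,\sign f'\rangle,\qquad\tilde m=\langle\sign\tilde f,\sign\tilde f'\rangle .
\]
If both lie in $\mathcal D$, then $|m|\le|\tilde m|+4\eta$.

\subsection{Overlap of two networks}

Let $O$ be uniform on the block-diagonal group $\prod_bSO(d_b)$. It commutes with $\tilde\Sigma$. So the map $W^{(1)}\mapsto W^{(1)}O$ preserves the prior and sends $\tilde f$ to $\tilde f\circ O$.

Let $\Pi g=\E_O[g\circ O]$. This is an orthogonal projector that preserves the Hermite degree. Since $x^T\tilde\Sigma Ox/M\to0$, Lemma~\ref{lem:gp} gives $\E\|\Pi\tilde f\|^2=\E\tilde f(x)\tilde f(Ox)\to\mathcal K(0)=0$.

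Apply Lemma~\ref{lem:chaos} with $\tilde\Sigma$. We obtain sets of weights $\mathcal G$, of probability tending to one, along which $\tilde f$ is regular, $\|P_b\tilde w\|^2\to\kappa p_b$ and $\|\Pi\tilde f\|\to0$. All the quantities involved are invariant under the group, so we may take $\mathcal G$ invariant.

\begin{lemma}\label{lem:ld}
Uniformly in $t\in[0,1]$, $\ \E\big[1_{\omega,\omega'\in\mathcal G}\,e^{Nt|\tilde m|}\big]\le\exp\big(N(\chi-1)t^2/2+o(N)\big)$.
\end{lemma}

\begin{proof}
By invariance we may fix $\omega,\omega'\in\mathcal G$, replace $\tilde f$ by $\tilde f\circ O$ and average over $O$. All estimates below are uniform in $\omega,\omega'$. Fix $\delta>0$ and $k_0$ with $\sum_{k>k_0}a_k<\delta$.

\emph{Nonlinear part.} Let $Y(O)=\sum_{k=2}^{k_0}\langle\tilde f_k\circ O,\tilde f'_k\rangle$. Its mean is $o(1)$ because $\|\Pi\tilde f\|\to0$. The $k$th term contracts two tensors through $k$ copies of $O$. Changing one copy at a time gives
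\[
\big|\langle\tilde f_k\circ O_1-\tilde f_k\circ O_2,\tilde f'_k\rangle\big|\le k\,\|\tilde f_k'\|\;c_4(\tilde f_k)^{1/4}\,\|O_1-O_2\|_\HS ,
\]
where (W1) bounds the operator norm of the flattening of $\tilde f_k$. So $Y$ has a Lipschitz constant $\theta=o(1)$. A $\theta$-Lipschitz function on $\prod_bSO(d_b)$ exceeds its mean by $a$ with probability at most $\exp(-(\min_bd_b-2)a^2/24\theta^2)$ \cite[Theorem 5.17]{Meckes}. Hence $\PP(|Y|>\delta)\le e^{-2N}$ for large $N$. This event contributes at most $e^{-N}$ to the expectation.

\emph{Linear part.} It equals $\sum_b\|P_b\tilde w\|\|P_b\tilde w'\|\sin\vartheta_b$. The angles $\vartheta_b\in[-\pi/2,\pi/2]$ are independent, with densities proportional to $\cos^{d_b-2}\vartheta$. Since $(-\log\cos)''\ge1$, every exponential tilt of this density has variance at most $1/(d_b-2)$. By symmetry it follows that
\begin{equation}\label{eq:angle}
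\E e^{a|\vartheta_b|}\le2\exp\frac{a^2}{2(d_b-2)} .
\end{equation}

\emph{Conclusion.} On $\{|Y|\le\delta\}$ we have $|\langle\tilde f\circ O,\tilde f'\rangle|\le\kappa\sum_bp_b|\sin\vartheta_b|+2\delta+o(1)$. Lemma~\ref{lem:pair} holds along every sequence of pairs from $\mathcal G$, hence uniformly. The function $\arcsin$ is $\frac12$-H\"older, convex on $[0,1]$ and zero at $0$, and $\kappa\sum_bp_b\le1$. Therefore
\[
|\tilde m|\le\frac{2\kappa}{\pi}\sum_bp_b|\vartheta_b|+O(\sqrt\delta)+o(1).
\]
By \eqref{eq:angle} and $N/d_b\to\alpha n$,
\[
\frac1N\log\E_Oe^{Nt|\tilde m|}\le\frac{t^2}2\cdot\frac{4\kappa^2}{\pi^2}\,\alpha n\sum_bp_b^2+O(\sqrt\delta)+o(1).
\]
We use $n\sum_bp_b^2\le\sigma_2$ and let $\delta\to0$.
\end{proof}

\subsection{Overlap of the memberships}

Let $\mathcal H$ be the event $\omega,\omega'\in\mathcal G\cap\mathcal D$. Given the weights, the signs $s_\mu s'_\mu$ are i.i.d.\ with mean $m$. So for $t\ge0$,
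\[
\E[e^{\pm tNR}\mid\omega,\omega']=(\cosh t\pm m\sinh t)^N\le(\cosh t)^Ne^{Nt|m|} .
\]
For $r\in[r_0,1]$ we take $t=r/\chi$. Chernoff's bound and Lemma~\ref{lem:ld} give, uniformly in $r$,
\[
\PP(\mathcal H,\ |R|\ge r)\le\exp\Big(-N\Big[\frac{r^2}{2\chi}+\Delta(r/\chi)-4\eta\Big]+o(N)\Big).
\]
The variable $|R|$ takes at most $N+1$ values. If $\lambda^2\chi\le1$, we obtain
\[
\E\Big[1_{\mathcal H}1_{|R|\ge r_0}\exp\frac{\lambda^2N^2R^2}{2(N-c)}\Big]\le\exp\big(-N[\Delta(r_0/\chi)-4\eta]+o(N)\big)\to0 .
\]
Both $\omega$ and $\omega^*$ have the prior as their marginal law. Lemma~\ref{lem:post} then gives $\limsup\PP(|R^*|\ge r_0)\le2\eta$, and $\eta$ is arbitrarily small. \qed

\section{Kernel prior}\label{app:kernel}

We prove Theorem~\ref{thm:kernel}. Write $z=K^{1/2}g$ with $g$ standard Gaussian. We approximate the sign by $\phi(z)=\tanh(z/a)$, applied entrywise, with $a>0$ small and fixed.

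\subsection{Above the threshold}

The matrix $C$ is a convex combination of entrywise powers of $K$. Entrywise multiplication by a correlation matrix does not increase the operator norm, so $\|C\|\le\Lambda$. Also $\tr C^2\ge N$.

The numbers $h_\mu=\sum_\nu C_{\mu\nu}^2$ are at most $\Lambda^2$. So $\E(s\cdot h)^2=h^TCh=O(N)$, and $\tau\to\chi$ in probability.

We have $\E\beta=\tr C^2/N$. The function $\phi(z)^TC\phi(z)/N$ is $O(N^{-1/2})$-Lipschitz in $g$, so its variance vanishes. Its $L^1$ distance to $\beta$ is at most $2\Lambda(\E(\sign\xi-\phi(\xi))^2)^{1/2}$, which tends to zero with $a$. Hence $\beta\to\chi$ in probability. Theorem~\ref{thm:algo}, applied conditionally on $s$, gives (a).

\subsection{A local Chernoff bound}

\begin{lemma}\label{lem:local}
For every $\chi'>\chi$ there is $t_0>0$ such that $\E e^{t\,s\cdot s'}\le e^{\chi'Nt^2/2}$ for $|t|\le t_0$ and large $N$.
\end{lemma}

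\begin{proof}
Write $s\cdot s'=X+Y$, with $X=\sum_\mu\phi(z_\mu)\phi(z'_\mu)$ and $Y=\sum_\mu e_\mu$. The errors $e_\mu=s_\mu s_\mu'-\phi(z_\mu)\phi(z'_\mu)$ are centered and bounded by $1$. Given $\eta\in(0,1/2)$, choose $a$ so that $\E e_\mu^2\le\eta^2$.

\emph{Error term.} We use the Gaussian H\"older inequality \cite[Theorem 1]{CDP}. It states that if centered jointly Gaussian vectors $\zeta_\mu$ have joint covariance at most $\Lambda$ times its block-diagonal part, then $\E\prod_\mu G_\mu(\zeta_\mu)\le\prod_\mu(\E G_\mu(\zeta_\mu)^\Lambda)^{1/\Lambda}$ for all $G_\mu\ge0$. Take $\zeta_\mu=(z_\mu,z'_\mu)$ and use $e^x\le1+x+x^2$ on $[-1,1]$. This gives
\begin{equation}\label{eq:Y}
\log\E e^{tY}\le\Lambda\eta^2Nt^2,\qquad|t|\le1/\Lambda .
\end{equation}
In particular $\Var Y\le2\Lambda\eta^2N$. Since $\Var(s\cdot s')=\tr C^2$, we get $\Var X\le N(\sqrt\chi+\eta\sqrt{2\Lambda}+o(1))^2$.

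\emph{Smooth term.} View $X$ as a function of one standard Gaussian vector $\mathbf g\in\mathbb R^{2N}$. It is centered, with $\|\nabla X\|\le b\sqrt N$ and $\|\nabla^2X\|\le b$ for some $b=b(a,\Lambda)$. As in \cite{NV}, the Gaussian covariance identity gives $\E[Xe^{tX}]=t\,\E[\Gamma e^{tX}]$, where
\[
\Gamma(\mathbf g)=\int_0^1\nabla X(\mathbf g)\cdot\E_{\mathbf g'}\nabla X\big(r\mathbf g+\sqrt{1-r^2}\,\mathbf g'\big)\,\mathrm dr .
\]
We have $\E\Gamma=\Var X$ and $|\Gamma|\le b^2N$, and $\Gamma$ is $2b^2\sqrt N$-Lipschitz.

Let $\psi(t)=\log\E e^{tX}\ge0$, and let $\E_t$ be the expectation tilted by $e^{tX}$. Then $\psi'(t)=t\,\E_t\Gamma$. The relative entropy of the tilted law is $D=t\psi'(t)-\psi(t)\le b^2Nt^2$. By Gaussian concentration and the entropy inequality, tilting moves the mean of a $\theta$-Lipschitz function by at most $\theta\sqrt{2D}$. So $|\E_t\Gamma-\Var X|\le3b^3N|t|$, and
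\begin{equation}\label{eq:X}
\psi(t)\le\frac{t^2}2\Var X+b^3N|t|^3 .
\end{equation}

We combine \eqref{eq:X} and \eqref{eq:Y} by H\"older's inequality with exponents $1/(1-\eta)$ and $1/\eta$. For $|t|\le\eta/\Lambda$,
\[
\log\E e^{t\,s\cdot s'}\le\frac{t^2\Var X}{2(1-\eta)}+4b^3N|t|^3+\Lambda\eta Nt^2 .
\]
It remains to take $\eta$ small, and then $t_0$ small.
\end{proof}

\subsection{Below the threshold}

Fix $\chi'>\chi$ with $\lambda^2\chi'<1$, and take $t_0$ from Lemma~\ref{lem:local}.

For (b), index by the edge sets $S$ the products $e_S=\prod_{(\mu\nu)\in S}(A_{\mu\nu}-\frac cN)/\sqrt{\frac cN(1-\frac cN)}$. Those with $|S|\le D$ form an orthonormal basis, under $Q$, of the polynomials of degree at most $D$. By Cauchy--Schwarz it suffices to bound
\[
\sum_{|S|\le D}(\E e_S)^2=\sum_{|S|\le D}\Big(\frac{\lambda^2}{N-c}\Big)^{|S|}\E\prod_{(\mu\nu)\in S}s_\mu s'_\mu s_\nu s'_\nu\le\sum_{d\le D}\frac1{d!}\Big(\frac{\lambda^2}{2(N-c)}\Big)^d\E(s\cdot s')^{2d}.
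\]
The inequality holds because each $S$ of size $d$ appears $2^dd!$ times in the expansion of $(s\cdot s')^{2d}$, and the mean of every monomial in that expansion is a square.

Take $D=\delta N$ with $\delta=\chi't_0^2/2$. For $1\le d\le D$, Lemma~\ref{lem:local} with $t^2=2d/(\chi'N)$ gives
\[
\E(s\cdot s')^{2d}\le\frac{(2d)!}{t^{2d}}\,\E\cosh(t\,s\cdot s')\le(2d)!\Big(\frac{e\chi'N}{2d}\Big)^d .
\]
By Stirling's bounds, $(2d)!/d!\le\sqrt2\,(4d/e)^d$. The sum is therefore at most $\sqrt2\sum_{d\ge0}\big(\lambda^2\chi'N/(N-c)\big)^d=O(1)$, which proves (b).

For (c), set $r_1=\chi't_0$. Lemma~\ref{lem:local} gives $\PP(|R|\ge r)\le2e^{-Nr^2/(2\chi')}$ for $r\le r_1$. Summing over the values of $|R|$,
\[
\E\Big[1_{r_0\le|R|\le r_1}\exp\frac{\lambda^2N^2R^2}{2(N-c)}\Big]\le O(N)\exp\Big(-\frac{Nr_0^2}{2}\Big(\frac1{\chi'}-\lambda^2\Big)\Big)\to0 .
\]
Lemma~\ref{lem:post} concludes the proof. \qed

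\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{AYZ} N.~Alon, R.~Yuster and U.~Zwick. Color-coding. \emph{Journal of the ACM}, 42, 1995.

\bibitem{Aubin} B.~Aubin, B.~Loureiro, A.~Maillard, F.~Krzakala and L.~Zdeborov\'a. The spiked matrix model with generative priors. \emph{NeurIPS}, 2019. arXiv:1905.12385.

\bibitem{BBKMW} A.~Bandeira, J.~Banks, D.~Kunisky, C.~Moore and A.~Wein. Spectral planting and the hardness of refuting cuts, colorability, and communities in random graphs. \emph{COLT}, 2021. arXiv:2008.12237.

\bibitem{BMNN} J.~Banks, C.~Moore, J.~Neeman and P.~Netrapalli. Information-theoretic thresholds for community detection in sparse networks. \emph{COLT}, 2016.

\bibitem{CTBB} F.~Camilli, D.~Tieplova, E.~Bergamin and J.~Barbier. Information-theoretic reduction of deep neural networks to linear models in the overparametrized proportional regime. \emph{COLT}, 2025. arXiv:2505.03577.

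\bibitem{CDP} W.-K.~Chen, N.~Dafnis and G.~Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Advances in Mathematics}, 280, 2015.

\bibitem{CSEK} N.~Cristianini, J.~Shawe-Taylor, A.~Elisseeff and J.~Kandola. On kernel-target alignment. \emph{NeurIPS}, 2001.

\bibitem{CKZ} H.~Cui, F.~Krzakala and L.~Zdeborov\'a. Bayes-optimal learning of deep random networks of extensive-width. \emph{ICML}, 2023.

\bibitem{DKMZ} A.~Decelle, F.~Krzakala, C.~Moore and L.~Zdeborov\'a. Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications. \emph{Physical Review E}, 84, 2011.

\bibitem{DSMM} Y.~Deshpande, S.~Sen, A.~Montanari and E.~Mossel. Contextual stochastic block models. \emph{NeurIPS}, 2018. arXiv:1807.09596.

\bibitem{DZ} O.~Duranthon and L.~Zdeborov\'a. Neural-prior stochastic block model. 2023. arXiv:2303.09995.

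\bibitem{DZgcn} O.~Duranthon and L.~Zdeborov\'a. Asymptotic generalization error of a single-layer graph convolutional network. 2024. arXiv:2402.03818.

\bibitem{GHL} S.~Gong, D.~Huang and Z.~Li. Fundamental limits of community detection in contextual multi-layer stochastic block models. 2026. arXiv:2602.08173.

\bibitem{Hanin} B.~Hanin. Random neural networks in the infinite width limit as Gaussian processes. \emph{Annals of Applied Probability}, 33, 2023.

\bibitem{HS} S.~Hopkins and D.~Steurer. Efficient Bayesian estimation from few samples: community detection and related problems. \emph{FOCS}, 2017.

\bibitem{KWB} D.~Kunisky, A.~Wein and A.~Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. 2019. arXiv:1907.11636.

\bibitem{LS} C.~Lu and S.~Sen. Contextual stochastic block model: sharp thresholds and contiguity. \emph{Journal of Machine Learning Research}, 24, 2023. arXiv:2011.09841.

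\bibitem{Mas} L.~Massouli\'e. Community detection thresholds and the weak Ramanujan property. \emph{STOC}, 2014.

\bibitem{Meckes} E.~Meckes. \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press, 2019.

\bibitem{MNS15} E.~Mossel, J.~Neeman and A.~Sly. Reconstruction and estimation in the planted partition model. \emph{Probability Theory and Related Fields}, 162, 2015.

\bibitem{MNS18} E.~Mossel, J.~Neeman and A.~Sly. A proof of the block model threshold conjecture. \emph{Combinatorica}, 38, 2018.

\bibitem{Neal} R.~Neal. \emph{Bayesian Learning for Neural Networks}. Springer, 1996.

\bibitem{NP} I.~Nourdin and G.~Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem{NV} I.~Nourdin and F.~Viens. Density formula and concentration inequalities with Malliavin calculus. \emph{Electronic Journal of Probability}, 14, 2009.

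\bibitem{PWBM} A.~Perry, A.~Wein, A.~Bandeira and A.~Moitra. Optimality and sub-optimality of PCA I: spiked random matrix models. \emph{Annals of Statistics}, 46, 2018.

\end{thebibliography}

\end{document}
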